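\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Open Question}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{problem}{The Lions and Contamination Problem}

\begin{document}

\title{Evading More Than $n/2$ Lions in the Square Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a team of lions searches the $n \times n$ grid for an invisible intruder who is as fast as they are. A column of $n$ lions can sweep the grid. Using a vertex-isoperimetric inequality, Brass, Kim, Na, and Shin, and also Berger, Gilbers, Gr\"une, and Klein, show that $\lfloor n/2 \rfloor$ lions are too few. We prove that this lower bound is not asymptotically correct: for $n \geq 2000$, more than $0.501n$ lions are required. The isoperimetric estimate can be an equality for a single move, so we compare the cleared region at different times. We show that the lions can gain ground only while the cleared region is attached to one side of the grid, that they cannot keep it at one side for long, and that leaving a side costs more than they gained there. We do not determine the correct constant.
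\end{abstract}

\section{Introduction}

In many search problems the searchers learn nothing about an intruder until they catch it. Their motions may then be fixed in advance, and the question is whether some path through space and time avoids them all. See \cite{ChungHollingerIsler} for a survey of such problems, and see \cite{deSilvaGhrist} for a version in which the searchers are mobile sensors.

We study a discrete version due to Dumitrescu, Suzuki, and \.Zyli\'nski \cite{DSZ}. Several lions and one intruder walk on the $n \times n$ grid, and each crosses at most one edge per step. The places where the intruder could be hiding are called contaminated. How many lions does it take to remove all contamination? Certainly $n$ lions suffice. A lower bound of order $\sqrt{n}$ appears in \cite{DSZ}, and both \cite{BKNS} and \cite{BGGK} prove that $\lfloor n/2 \rfloor$ lions fail. The problem has since been studied for triangular grids \cite{AGP} and for strategies without recontamination \cite{BRM}. To our knowledge, the lower bound for unrestricted strategies in the square grid has not been improved.

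We show that $0.501n$ lions fail when $n \geq 2000$. In fact, so few lions never have more than $0.502n^2$ vertices cleared at once. This rules out $n/2 + o(n)$ as the answer, but it falls well short of finding the answer. We have chosen the constants to keep the proof short.

In Section~\ref{S: Problem} we define the problem, and in Section~\ref{S: Isoperimetric} we recall the argument that gives $n/2$. Section~\ref{S: Lines} contains two further restrictions on the lions. In Section~\ref{S: Shape} we describe the cleared regions from which the lions can avoid a rapid loss, and in Section~\ref{S: Time} we show that these regions must be spaced out in time. We prove the lower bound in Section~\ref{S: Lower Bound} and discuss what remains in Section~\ref{S: Conclusions}.

\section{The Lions and Contamination Problem}\label{S: Problem}

The grid has vertex set $V = \{1, \ldots, n\}^2$, and two vertices are adjacent when they are at distance one. A vertex $(x, y)$ lies in column $x$ and row $y$. A {\em walk} is a sequence of vertices in which consecutive terms are equal or adjacent. We are given $k$ lions, each following an infinite walk $\ell(0), \ell(1), \ldots$. The lions start anywhere and may share vertices.

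\begin{definition}
A walk $v(0), \ldots, v(t)$ is an {\em evasion path} if for every lion $\ell$,
\begin{itemize}
\item there is no time $s$ with $v(s) = \ell(s)$, and
\item there is no time $s$ with $v(s) = \ell(s+1)$ and $v(s+1) = \ell(s)$.
\end{itemize}
A vertex is {\em contaminated} at time $t$ if it is the endpoint $v(t)$ of some evasion path. Otherwise it is {\em cleared}. We write $C_t$ for the set of vertices cleared at time $t$.
\end{definition}

Thus a lion catches the intruder either by sharing a vertex with it or by meeting it head-on along an edge. At time zero only the occupied vertices are cleared, and so $|C_0| \leq k$. The lions {\em clear the grid} if $C_t = V$ for some $t$.

\begin{problem}
What is the smallest number $L(n)$ of lions that can clear the $n \times n$ grid?
\end{problem}

We need some notation for a set $C \subset V$. Its {\em boundary} $\partial C$ consists of the vertices of $C$ that have a neighbor outside $C$. A {\em line} is a row or a column. A line is {\em full} if it is contained in $C$, {\em empty} if it is disjoint from $C$, and {\em mixed} otherwise. Let $\mu(C)$ be the number of mixed lines, so that $0 \leq \mu(C) \leq 2n$. Every mixed line contains a vertex of $\partial C$.

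\section{The Isoperimetric Argument}\label{S: Isoperimetric}

The lower bounds in \cite{BGGK, BKNS} rest on the following count. We include its proof for completeness.

\begin{lemma}[\cite{BGGK, BKNS}, reformulated]\label{L: boundary}
For every $t$ we have $|C_{t+1} \setminus C_t| \leq k$ and
$$|C_{t+1}| - |C_t| \leq 2k - |\partial C_t|.$$
\end{lemma}

\begin{proof}
Since the intruder may stand still, every vertex of $C_{t+1} \setminus C_t$ holds a lion at time $t+1$. Now let $v \in \partial C_t$ have a contaminated neighbor $u$. If $v \in C_{t+1}$, then the intruder cannot step from $u$ to $v$. So either $v$ holds a lion at time $t+1$, or a lion moves from $v$ to $u$. Hence every vertex of $C_{t+1}$ outside $C_t \setminus \partial C_t$ holds a lion at time $t$ or at time $t+1$, and there are at most $2k$ such vertices.
\end{proof}

By the isoperimetric inequality for the grid \cite{BollobasLeader}, a set containing half of the vertices has boundary of size about $n$ or more. Thus $n/2$ lions cannot push the cleared region past the halfway point.

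This count is sharp. Suppose the left half of the grid is cleared, and that $k \leq n$ lions on distinct boundary vertices all step to the right. They gain $k$ vertices and lose $n - k$, which is a net gain when $k > n/2$. A better bound must therefore explain why moves of this quality cannot be repeated.

\section{Counting Along Rows and Columns}\label{S: Lines}

A lion that leaves a vertex guards only one of its edges. Our first estimate uses this to penalize boundaries that cross many rows and also many columns.

\begin{lemma}\label{L: lines}
For every $t$ we have $2\bigl(|C_{t+1}| - |C_t|\bigr) \leq 3k - \mu(C_t)$.
\end{lemma}

\begin{proof}
For a line $P$, let $p(P)$ be the number of lions on $P$ at time $t+1$, and let $q(P)$ be the number of lions that cross an edge of $P$ between times $t$ and $t+1$. Newly cleared vertices hold lions, so
$$|C_{t+1} \cap P| - |C_t \cap P| \leq p(P) + q(P).$$
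We claim the inequality is strict when $P$ is mixed for $C_t$. Choose an edge $uv$ of $P$ with $u \notin C_t$ and $v \in C_t$. There are three possibilities.
\begin{itemize}
\item The vertex $v$ is contaminated at time $t+1$. Then the left side is at most $p(P) - 1$.
\item The vertex $v$ holds a lion at time $t+1$. This lion is not on a newly cleared vertex, so again the left side is at most $p(P) - 1$.
\item A lion moves from $v$ to $u$. Then $q(P) \geq 1$.
\end{itemize}
This proves the claim. Now sum over all $2n$ lines. Each vertex lies on two lines and each edge lies on one, so $\sum_P p(P) = 2k$ and $\sum_P q(P) \leq k$.
\end{proof}

Our second estimate relates two distant times. Picture a rank of possible intruders, one in each row, running sideways at full speed. A lion that falls behind this rank never reaches it again.

\begin{lemma}\label{L: rank}
Let $t < t'$ be times, and let $x$ and $x'$ be columns with $|x - x'| = t' - t$. Then there are at most $k$ rows $y$ such that $(x, y) \notin C_t$ and $(x', y) \in C_{t'}$.
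\end{lemma}

\begin{proof}
By reflection we may assume $x' < x$. In each such row $y$, consider the runner that is at $(x + t - s, y)$ at each time $s$ with $t \leq s \leq t'$. Some lion catches this runner, since otherwise an evasion path ending at $(x, y)$ would extend to one ending at $(x', y)$. It suffices to show that a lion catches at most one runner.

Fix a lion, let $\xi(s)$ be its column at time $s$, and put $h(s) = \xi(s) - (x + t - s)$. In one step, $h$ is unchanged if the lion moves left, increases by two if the lion moves right, and increases by one otherwise. A capture at a vertex requires $h(s) = 0$. A capture along an edge requires $h(s) = -1$ and $h(s+1) = 1$.

If $h$ jumps from $-1$ to $1$, then it does so once and is never zero, and the lion stays in one row during that step. If there is no such jump, then all captures by this lion occur at times with $h(s) = 0$. These times are consecutive, and between them the lion moves left and so stays in one row. In both cases the lion catches at most one runner.
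\end{proof}

\section{The Shape of the Cleared Region}\label{S: Shape}

From now on we assume that
$$n \geq 2000 \quad \mbox{and} \quad k \leq 0.501n.$$
By Lemmas~\ref{L: boundary} and \ref{L: lines}, the cleared region shrinks quickly unless both $|\partial C_t|$ and $\mu(C_t)$ are small.

\begin{definition}
A set $C \subset V$ is {\em balanced} if $0.498n^2 \leq |C| \leq 0.502n^2$. It is {\em efficient} if it is balanced, $|\partial C| \leq 1.05n$, and $\mu(C) \leq 1.6n$.
\end{definition}

For example, the left half of the grid is efficient. The half below a diagonal has too many mixed lines, and a balanced square in a corner has too large a boundary. The next lemma also excludes the compromises between these last two shapes. A boundary vertex that serves both a row and a column lies on a staircase, and a long staircase cuts away area.

\begin{lemma}\label{L: staircase}
Suppose $C \subset V$ has $a$ mixed columns, $b$ mixed rows, $f$ full columns, and $e$ empty columns. Let $d = \max\{0,\ a + b - |\partial C|\}$.
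\begin{enumerate}
\item If $e \geq 1$, then $|C| \leq fn + ab - \binom{d}{2}$.
\item If $f \geq 1$, then $|V \setminus C| \leq en + ab - \binom{d}{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the set of $ab$ vertices lying in both a mixed row and a mixed column. Select one vertex of $\partial C$ from each mixed column.

For the first statement, fix an empty column $x_0$ and order the columns by their distance from $x_0$, breaking ties arbitrarily. From each mixed row select the earliest vertex of $C$. This vertex is in $\partial C$, because its neighbor in the direction of $x_0$ is earlier. We have made $a + b$ selections from $\partial C$, and so at least $d$ vertices were selected both for their row and for their column. These vertices lie in distinct mixed rows and in distinct mixed columns.

Let $(x, y)$ and $(x', y')$ be two of them, with $x$ earlier than $x'$. Then $(x, y') \in B \setminus C$ by the choice of $(x', y')$. Different pairs give different vertices, so $|B \cap C| \leq ab - \binom{d}{2}$. No row is full, and hence each vertex of $C$ lies in $B$ or in a full column. This proves the first statement.

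For the second statement, order the columns by their distance from a full column $x_0$. In each mixed row take the earliest vertex outside $C$, and select its neighbor in the direction of $x_0$. The selected vertex is in $\partial C$, and all earlier vertices of its row are in $C$. The same pairs as before now give $(x, y') \in B \cap C$, so $|B \setminus C| \leq ab - \binom{d}{2}$. No row is empty, and hence each vertex outside $C$ lies in $B$ or in an empty column.
\end{proof}

Let $m = \lceil 0.049n \rceil$.

\begin{definition}
A set $C \subset V$ is {\em attached to the left side} if
\begin{itemize}
\item every row is mixed and at most $0.6n$ columns are mixed, and
\item in at least $0.95n$ rows, the leftmost $m$ vertices are in $C$ and the rightmost $m$ vertices are not.
\end{itemize}
Attachment to the right, bottom, or top side is defined by rotating this definition.
\end{definition}

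\begin{lemma}\label{L: attached}
Every efficient set is attached to exactly one side.
\end{lemma}

\begin{proof}
Let $C$ be efficient, and use the notation of Lemma~\ref{L: staircase}. We write $z_+$ for $\max\{z, 0\}$. Since $\mu(C) < 2n$, some line is not mixed, and by symmetry we may assume it is a column. Note that $d \leq n$ because $|\partial C| \geq b$, and therefore $\binom{d}{2} \geq d^2/2 - n/2$.

Put $\sigma = (a + b)/n \leq 1.6$. The function $\sigma^2/4 - (\sigma - 1.05)_+^2/2$ is increasing on $[0, 1.6]$, and so
$$ab - \binom{d}{2} \leq \Bigl(\frac{1.6^2}{4} - \frac{0.55^2}{2}\Bigr)n^2 + \frac{n}{2} = 0.48875n^2 + \frac{n}{2} < 0.498n^2.$$
Both $C$ and its complement have at least $0.498n^2$ vertices. Hence by Lemma~\ref{L: staircase}, each of the conditions $e \geq 1$ and $f \geq 1$ implies the other. It follows that both hold, that every row is mixed, and that $a \leq 0.6n$.

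We now apply Lemma~\ref{L: staircase} again with $b = n$. Put $\alpha = a/n$. The function $\alpha - (\alpha - 0.05)_+^2/2$ is increasing on $[0, 0.6]$, and so
$$an - \binom{d}{2} \leq 0.44875n^2 + \frac{n}{2}.$$
Thus $e$ and $f$ are each at least $0.04925n - \frac{1}{2} \geq 0.049n$. That is, $e, f \geq m$.

Every row meets $\partial C$ and $|\partial C| \leq 1.05n$, so at least $0.95n$ rows contain exactly one vertex of $\partial C$. Consider such a row. Each maximal interval of $C$ in this row contains a boundary vertex, and hence there is only one interval. It has at least $f \geq 2$ vertices, so it contains an end of the row; otherwise it would have two boundary vertices. Fix one full column and one empty column. The interval contains the left end of the row if the full column is to the left of the empty column, and it contains the right end otherwise. So the same end occurs in all of these rows. Each interval has length at least $f \geq m$ and at most $n - e \leq n - m$, which shows that $C$ is attached to the corresponding side.

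Finally, the first condition in the definition prevents attachment to two adjacent sides, and the second prevents attachment to two opposite sides.
\end{proof}

\section{Comparing Different Times}\label{S: Time}

We call a time $t$ {\em efficient} if $C_t$ is efficient, and we refer to the side to which $C_t$ is attached as the {\em side} of $t$. In this section we prove two restrictions on efficient times. The first says that the same side cannot occur at two times that are slightly less than $n$ steps apart. The second says that changing sides takes a linear number of steps.

\begin{lemma}\label{L: same side}
If $t < t'$ are efficient times with the same side, then $t' - t \notin [0.903n,\ n - 1]$.
\end{lemma}

\begin{proof}
We may assume the common side is the left. Suppose that $t' - t \in [0.903n,\ n - 1]$. Since $n - 2m + 1 \leq 0.903n$, there are columns $x' \leq m$ and $x \geq n - m + 1$ with $x - x' = t' - t$. At least $0.95n$ rows $y$ have $(x, y) \notin C_t$, and at least $0.95n$ rows have $(x', y) \in C_{t'}$. So at least $0.9n > k$ rows have both properties, contradicting Lemma~\ref{L: rank}.
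\end{proof}

\begin{remark}
Lemma~\ref{L: same side} makes no assumption about the cleared region between times $t$ and $t'$. In particular, any amount of recontamination may occur.
\end{remark}

\begin{lemma}\label{L: different sides}
If $t < t'$ are efficient times with different sides, then $t' - t \geq 0.049n + 1$.
\end{lemma}

\begin{proof}
Write $C = C_t$ and $D = C_{t'}$. We will show
\begin{equation}\label{E: transfer}
|D \setminus C| \geq 0.025n^2.
\end{equation}
By Lemma~\ref{L: boundary} at most $k$ vertices become cleared in each step, so (\ref{E: transfer}) gives
$$t' - t \geq \frac{0.025n^2}{0.501n} > 0.0499n \geq 0.049n + 1.$$

If the two sides are opposite, then $D \setminus C$ contains $m$ vertices from each of at least $0.9n$ rows, and (\ref{E: transfer}) follows.

Suppose the sides are adjacent. Replace each vertex by a square of side $1/n$, so that $C$ and $D$ become subsets of the unit square, each with area within $0.002$ of one half. By symmetry, assume that at most $0.6n$ columns are mixed for $C$ and that at most $0.6n$ rows are mixed for $D$. Choose a set $X \subset [0,1]$ of horizontal coordinates that has measure exactly $0.6$ and contains the mixed columns of $C$. Outside $X$, let the full and empty columns of $C$ have total widths $0.2 - u$ and $0.2 + u$. Likewise, choose a set $Y$ of vertical coordinates that has measure $0.6$ and contains the mixed rows of $D$. Outside $Y$, let the full and empty rows of $D$ have total heights $0.2 - v$ and $0.2 + v$. Note $|u|, |v| \leq 0.2$.

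We bound the area $\Delta$ of the symmetric difference of $C$ and $D$. Since $\Delta$ is unchanged when we exchange the two sets and the two axes, we may assume $|v| \geq |u|$. At heights outside $Y$, the sets disagree where a full column of $C$ meets an empty row of $D$, and also where an empty column meets a full row. These places have area at least
$$(0.2 - u)(0.2 + v) + (0.2 + u)(0.2 - v) = 0.08 - 2uv.$$
At heights in $Y$, the area of $D$ is within $0.002$ of $0.3 + v$. Each horizontal section of $C$ has length between $0.2 - u$ and $0.8 - u$, so at heights in $Y$ the area of $C$ is within $0.18$ of $0.3 - 0.6u$. Therefore
$$\Delta \geq 0.08 - 2uv + \bigl(|v + 0.6u| - 0.182\bigr)_+.$$
If $uv \leq 0$ then $\Delta \geq 0.08$. Otherwise let $w = \sqrt{uv} \leq 0.2$. Because $|v| \geq |u|$, we have $|v + 0.6u| \geq 0.8(|u| + |v|) \geq 1.6w$, and so
$$\Delta \geq 0.08 - 2w^2 + (1.6w - 0.182)_+.$$
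The right side decreases on $[0, 0.11375]$ and increases on $[0.11375, 0.2]$, and its value at $w = 0.11375$ exceeds $0.054$. Hence $\Delta \geq 0.054$ in all cases. The areas of $C$ and $D$ differ by at most $0.004$, so $D \setminus C$ has area at least $(0.054 - 0.004)/2 = 0.025$. This proves (\ref{E: transfer}).
\end{proof}

\section{The Lower Bound}\label{S: Lower Bound}

We now weigh the small gains that are possible at efficient times against the losses at all other balanced times.

\begin{theorem}\label{T: main}
Let $n \geq 2000$. If at most $0.501n$ lions walk on the $n \times n$ grid, then $|C_t| \leq 0.502n^2$ for all $t$. In particular, $L(n) > 0.501n$.
\end{theorem}

\begin{proof}
Suppose not, and let $t_1$ be the first time with $|C_{t_1}| > 0.502n^2$. Let $t_0 - 1$ be the last earlier time at which fewer than $0.498n^2$ vertices are cleared; it exists since $|C_0| \leq k$. Then $C_t$ is balanced for $t_0 \leq t < t_1$. By Lemma~\ref{L: boundary} we have $|C_{t_0}| < 0.498n^2 + k$, and hence
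\begin{equation}\label{E: needed}
\sum_{t = t_0}^{t_1 - 1} \bigl(|C_{t+1}| - |C_t|\bigr) > 0.004n^2 - k > 0.003n^2.
\end{equation}

We bound the terms of this sum. If $t$ is efficient, then by Lemma~\ref{L: attached} either all rows or all columns are mixed. So $|\partial C_t| \geq n$, and Lemma~\ref{L: boundary} gives
\begin{equation}\label{E: gain}
|C_{t+1}| - |C_t| \leq 2k - n \leq 0.002n.
\end{equation}
If $t$ is not efficient, then $|\partial C_t| > 1.05n$ or $\mu(C_t) > 1.6n$. Lemmas~\ref{L: boundary} and \ref{L: lines} give
\begin{equation}\label{E: loss}
|C_{t+1}| - |C_t| \leq \max\Bigl\{2k - 1.05n,\ \frac{3k - 1.6n}{2}\Bigr\} \leq -0.048n.
\end{equation}

List the efficient times in $[t_0, t_1)$ in increasing order. Break this list into {\em runs} by cutting between two successive entries whenever they differ by at least $0.049n + 1$. By Lemma~\ref{L: different sides}, all times in a run have the same side.

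We claim that a run contains at most $n$ times. Let $t$ be its first time. If the run contains a time $t'$ with $t' - t \geq 0.903n$, then the first such time satisfies
$$t' - t < 0.903n + 0.049n + 1 \leq n - 1,$$
contradicting Lemma~\ref{L: same side}. This proves the claim. By (\ref{E: gain}), each run contributes at most $0.002n^2$ to the sum in (\ref{E: needed}).

Between two successive runs there are at least $0.049n$ times that are not efficient. By (\ref{E: loss}), together they contribute at most
$$-0.048 \cdot 0.049n^2 < -0.002n^2,$$
which cancels the gain from the run that follows. All remaining terms are negative. Hence the sum is at most $0.002n^2$, contradicting (\ref{E: needed}).
\end{proof}

\begin{remark}
The theorem gives evasion paths of every finite length. Since the grid is finite, K\H{o}nig's infinity lemma then gives a single walk that avoids the lions forever.
\end{remark}

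\begin{remark}
The same lower bound holds for an $n \times n'$ grid with $n' \geq n$. Replace each lion by its nearest-point projection to an $n \times n$ subgrid. The projected lions follow walks, and a path in the subgrid that evades them also evades the original lions.
\end{remark}

\section{Conclusions}\label{S: Conclusions}

We have shown that the number of lions needed to clear a large square grid exceeds the isoperimetric bound of \cite{BGGK, BKNS} by a constant factor. With slightly more than $n/2$ lions, a single move can enlarge a cleared region that fills half of the grid. However, intruders running along parallel lines force this region to leave its side of the grid, and it loses ground in doing so.

The gap between $0.501n$ and $n$ remains large. Finer bookkeeping should improve our constant a little, but the two one-step estimates have a limit. Take a square of side $3k/2$ in a corner of the grid, and cut a triangle with legs of length $k$ from its free corner. The resulting set has $|\partial C| \approx 2k$ and $\mu(C) \approx 3k$, so neither Lemma~\ref{L: boundary} nor Lemma~\ref{L: lines} forces it to shrink. It contains about $7k^2/4$ vertices, which is half of the grid when $k \approx 0.535n$.

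\begin{question}
Does $L(n)/n$ converge, and if so, what is its limit?
\end{question}

Lemma~\ref{L: rank} charges each lion for only one intruder, and so it does not lose the factor of two in Lemma~\ref{L: boundary}. One possible direction is to use bent ranks of intruders, chosen to fit the boundary of the cleared region.

\end{document}
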